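\documentclass[11pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{change}
\newtheorem{thm}{Theorem.}
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{cor}[thm]{Corollary.}

\newcommand{\proof}{\textbf{Proof. }}
\newcommand{\proofend}{\hfill $\Box$\medskip}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Ima}{{\rm Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\textbf{\large Graded quotients of Bergman shifts}}
\centerline{\textbf{\large and Wold decompositions without regularity}}

\vspace{1cm}

\begin{center}
\parbox{12cm}{\small
Let $H_m(\mathbb B)$ be the Hilbert space with reproducing kernel $(1-\langle z,w\rangle)^{-m}$ on the unit ball of $\mathbb C^n$. For integers $m\geq 1$, Eschmeier and Langend\"orfer proved a Wold decomposition for the commuting row contractions that satisfy a certain operator identity and are regular at the origin. We remove the regularity hypothesis. For every real $m>1$, a commuting row contraction satisfies the identity if and only if it is the direct sum of a spherical coisometry and a graded quotient of a vector-valued $H_m(\mathbb B)$-shift. For $0<m\leq 2$, $m\neq 1$, we also remove the contractivity hypothesis and find all solutions. Both ranges of $m$ are sharp. The method applies to other unitarily invariant spaces, among them the Dirichlet space.
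}
\end{center}

\vspace{.5cm}

\centerline{\textbf{\S1 \, Introduction}}

\vspace{.5cm}

The {\it Wold decomposition} lists all solutions of the equation $T^*T=1_H$ on a Hilbert space $H$: apart from a unitary summand, they are multiples of the Hardy shift. Giselsson and Olofsson \cite{GO} found equations that play the same role for weighted Bergman shifts on the disc. Eschmeier and Langend\"orfer \cite{EL} carried this over to the unit ball $\mathbb B\subset\mathbb C^n$ under two additional hypotheses. The purpose of this paper is to determine what the equation implies without them.

For a commuting tuple $T\in L(H)^n$, we use the letter $T$ also for the row operator $H^n\to H$, and we put
\[
\sigma_T(X)=\sum_{i=1}^n T_iXT_i^*,\qquad W(T)=\Ker T^* .
\]
If $T$ has closed range, then $T^*T$ is invertible on $\Ima T^*$. The equation in question is
\begin{equation}\label{Im}
(T^*T)^{-1}=\Big(\oplus\sum_{j\geq 0}(-1)^j\binom{m}{j+1}\sigma_T^j(1_H)\Big)\Big|\,\Ima T^* .
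\end{equation}
We allow all real $m>0$. If $m$ is not an integer, then convergence of the series in the weak operator topology is part of the condition. The basic solution is the {\it $m$-shift} $M_z$ on the $\mathcal D$-valued space $H_m(\mathbb B,\mathcal D)$ with kernel $K_m(z,w)=(1-\langle z,w\rangle)^{-m}$. See \cite{E} for integers $m$ and \cite{OW} for real parameters on the disc. The {\it spherical coisometries}, defined by $TT^*=1_H$, are solutions as well.

The main result of \cite{EL} (Theorem 10) concerns integers $m\geq 1$ and row contractions $T$ that are {\it regular} at $0$. This means that, for all $\lambda\in\mathbb C^n$ near $0$, the space $(T-\lambda)H^n$ is a closed complement of $W(T)$. Such a tuple satisfies (\ref{Im}) if and only if it is the direct sum of a spherical coisometry and an $m$-shift. For $m=1$, Richter and Sundberg \cite{RS} had obtained a similar result under an exactness condition on the Koszul complex. More general unitarily invariant spaces are studied in Langend\"orfer's thesis \cite{L}. To our knowledge, all previous decomposition theorems for this equation assume left invertibility, regularity or exactness. It is pointed out at the end of \cite{EL} that, already in finite dimensions, the conclusion fails without regularity.

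We show that for $m\neq 1$ the additional solutions have a rigid form. By a {\it graded quotient} of the $m$-shift we mean a tuple unitarily equivalent to the compression of $M_z$ to $H_m(\mathbb B,\mathcal D)\ominus M$, where $M$ is a closed invariant subspace spanned by homogeneous polynomials. Our main result, Theorem \ref{main}, says that for every real $m>1$ the commuting row contractions satisfying (\ref{Im}) are exactly the direct sums
\[
T=T_0\oplus T_1
\]
of a spherical coisometry $T_0$ and a graded quotient $T_1$ of the $m$-shift. The only effect of regularity is to force $M=\{0\}$ (Corollary \ref{full}). In this way one recovers the theorem of \cite{EL} for $m\geq 2$.

Contractivity can be relaxed too. For all $m>1$, it suffices that $\sigma_T^j(1_H)/j\to 0$ weakly. For $0<m<1$, the same description holds for arbitrary commuting tuples. For $1<m\leq 2$, it holds for arbitrary commuting tuples if $T_0$ is allowed to range over an explicit larger class, which contains the adjoint of the Dirichlet shift. Examples show that no such decomposition holds for general contractive solutions when $m=1$, or for general solutions when $m>2$. Thus equation (\ref{Im}) by itself forces $T$ to split into a surjective part and a graded quotient if and only if
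\[
m\in(0,1)\cup(1,2].
\]

The proof in \cite{EL} starts from an analytic model which is not available in the absence of regularity. We compare instead the eigenspaces of $TT^*$ with those of the operator on the right of (\ref{Im}). Moving between eigenspaces by means of a commutation relation is a familiar device (see \cite{OS}). The main point here is to prove that the two families of eigenspaces coincide. This rests on the strict monotonicity of the quotients $(m+j)/(1+j)$ of consecutive Taylor coefficients of $(1-t)^{-m}$, which explains why $m=1$ is exceptional. We therefore work with general unitarily invariant kernels, for which Theorems \ref{increasing} and \ref{decreasing} give the corresponding results.

\vspace{1cm}

\centerline{\textbf{\S2 \, Graded models}}

\vspace{.5cm}

Fix a power series $k(t)=\sum_{j\geq0}a_jt^j$ with $a_0=1$ and $a_j>0$ such that the quotients $r_j=a_{j+1}/a_j$ converge to $1$. Put $a_j=0$ for $j<0$ and $\gamma_\alpha=|\alpha|!/\alpha!$ for $\alpha\in\mathbb N^n$. For a Hilbert space $\mathcal D$, the kernel $K(z,w)=k(\langle z,w\rangle)$ defines the space
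\[
H_K(\mathbb B,\mathcal D)=\Big\{\sum_{\alpha}x_\alpha z^\alpha;\ x_\alpha\in\mathcal D,\ \sum_\alpha\frac{\|x_\alpha\|^2}{a_{|\alpha|}\gamma_\alpha}<\infty\Big\}.
\]
We call $M_z$ on this space a {\it $K$-shift} and define its graded quotients as in the introduction. The operator $M_{z_i}^*$ annihilates the monomials not containing $z_i$, and
\begin{equation}\label{adjoint}
M_{z_i}^*(xz^{\alpha+e_i})=\frac{a_{|\alpha|}\gamma_\alpha}{a_{|\alpha|+1}\gamma_{\alpha+e_i}}\,xz^\alpha
=\frac{1}{r_{|\alpha|}}\,\frac{\alpha_i+1}{|\alpha|+1}\,xz^\alpha .
\end{equation}
Hence $M_zM_z^*$ acts as the scalar $1/r_j$ on the homogeneous polynomials of degree $j+1$.

Throughout, $T\in L(H)^n$ is a commuting tuple, and direct summands may be zero. We abbreviate $\sigma=\sigma_T$, $A=TT^*=\sigma(1)$ and $P=P_{W(T)}$. Note that $\sigma^j(X)=\sum_{|\alpha|=j}\gamma_\alpha T^\alpha XT^{*\alpha}$. For a real formal power series $h=\sum_j h_jt^j$, we write
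\[
h[T]=\sum_{j\geq0}h_j\sigma^j(1)
\]
whenever this series converges in the weak operator topology. The map $\sigma$ is continuous in this topology. So if $h[T]$ exists and $q$ is a real polynomial, then $(qh)[T]$ exists and equals $q(\sigma)(h[T])$.

Let $1/k=\sum_jc_jt^j$ as a formal power series, and set
\[
d=\frac{1-1/k}{t},\qquad \Delta=\Delta_T=d[T]=-\sum_{j\geq0}c_{j+1}\sigma^j(1).
\]
We say that $T$ satisfies the {\it $K$-identity} if $\Delta$ exists, $T$ has closed range and $(T^*T)^{-1}=(\oplus\Delta)|\Ima T^*$. For $K=K_m$, this is (\ref{Im}).

\begin{lem}\label{algebraic}
Suppose that $\Delta$ exists. Then $T$ satisfies the $K$-identity if and only if
\begin{equation}\label{alg}
\Delta T_i^*A=T_i^*\qquad(i=1,\ldots,n).
\end{equation}
In this case $P=(1/k)[T]$, and for all $r>0$ and all $i$,
\begin{equation}\label{ladder}
P_{\Ker(A-1/r)}\,T_i=T_i\,P_{\Ker(\Delta-r)} .
\end{equation}
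\end{lem}

\proof
Condition (\ref{alg}) says that $(\oplus\Delta)T^*Ty=y$ for all $y\in\Ima T^*$, so it follows from the $K$-identity. Conversely, this equation extends by continuity to $y\in(\Ker T)^\perp$. Then $T$ is bounded below on $(\Ker T)^\perp$. Thus its range is closed, and the inverse of $T^*T$ on $\Ima T^*$ is the restriction of $\oplus\Delta$.

In this case $\sigma(\Delta)=T(T^*T)^{-1}T^*=P_{\Ima T}$, and hence $P=1-\sigma(\Delta)=(1/k)[T]$. By (\ref{alg}), the operator $T_i^*$ maps $\Ker(A-1/r)$ into $\Ker(\Delta-r)$. By the adjoint relation $AT_i\Delta=T_i$, the operator $T_i$ maps $\Ker(\Delta-r)$ into $\Ker(A-1/r)$. These two inclusions give (\ref{ladder}).
\proofend

In particular, $T_0\oplus T_1$ satisfies the $K$-identity if and only if both summands do. If $\sum_{j\geq0}c_j=0$, then every spherical coisometry satisfies it, since $A=\Delta=1$.

\begin{lem}\label{chain}
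Let $s\geq0$ and let $P_0,\ldots,P_s$ be orthogonal projections with
\[
P_0T_i=0,\qquad P_{j+1}T_i=T_iP_j,\qquad P_{j+1}A=r_j^{-1}P_{j+1}
\]
for $0\leq j<s$ and all $i$. Then
\[
P_s=a_s\sigma^s(P_0)\qquad\text{and}\qquad \sigma^l(1)P_s=\frac{a_{s-l}}{a_s}P_s\quad(l\geq0).
\]
If $\Delta$ exists, then $\Delta P_s=r_sP_s$.
\end{lem}

\proof
For $X\in L(H)$ and $j<s$, we have $P_0\sigma(X)=0$ and $P_{j+1}\sigma(X)=\sigma(P_jX)$. In particular $\sigma(P_j)=r_j^{-1}P_{j+1}$. Iteration gives $P_s\sigma^l(1)=0$ for $l>s$ and
\[
P_s\sigma^l(1)=\sigma^l(P_{s-l})=\frac{a_{s-l}}{a_s}P_s\qquad(0\leq l\leq s).
\]
The first two assertions follow by setting $l=s$ and by taking adjoints. The last one follows from the relation
\begin{equation}\label{convolution}
-\sum_{l=0}^sc_{l+1}a_{s-l}=a_{s+1},
\end{equation}
which expresses that $k\cdot(1/k)=1$.
\proofend

A {\it $K$-grading} for $T$ is an orthogonal decomposition $H=\bigoplus_{j\geq0}E_j$ such that $T_iE_j\subset E_{j+1}$ and $A$ acts as the scalar $1/r_j$ on $E_{j+1}$, for all $i$ and $j$. The isometry $U$ in the next proof is the standard one from dilation theory (see \cite{MV}).

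\begin{thm}\label{model}
The tuple $T$ has a $K$-grading if and only if it is a graded quotient of a $K$-shift. In this case the following hold.
\begin{enumerate}[{(i)}]
\item $P_{E_j}=a_j\sigma^j(P)$ and $E_j=\sum_{|\alpha|=j}T^\alpha W(T)$ for all $j$.
\item $T$ is unitarily equivalent to the compression of $M_z$ to $H_K(\mathbb B,W(T))\ominus M_T$, where
\[
M_T=\bigoplus_{j\geq1}\Big\{\sum_{|\alpha|=j}x_\alpha z^\alpha;\ x_\alpha\in W(T),\ \sum_{|\alpha|=j}T^\alpha x_\alpha=0\Big\}.
\]
\item $T$ satisfies the $K$-identity, provided that either $c_j\leq0$ for all $j\geq1$, or $(a_j)$ is non-decreasing and $\sum_j|c_j|<\infty$.
\end{enumerate}
\end{thm}

\proof
Let $T$ be the compression of $M_z$ to $M^\perp$, where $M$ is invariant and spanned by homogeneous polynomials. Then $A$ is the compression of $M_zM_z^*$. Hence the homogeneous components of $M^\perp$ form a $K$-grading.

Conversely, let $(E_j)$ be a $K$-grading. The projections $P_{E_j}$ satisfy the hypotheses of Lemma \ref{chain}, and $E_0=\Ker A=W(T)$. This gives the first formula in (i). It implies $E_j\subset\sum_{|\alpha|=j}T^\alpha W(T)$, and the reverse inclusion is clear. Define $U:H\to H_K(\mathbb B,W(T))$ by
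\[
Ux=\sum_\alpha a_{|\alpha|}\gamma_\alpha(PT^{*\alpha}x)z^\alpha .
\]
Then $\|Ux\|^2=\sum_ja_j\langle\sigma^j(P)x,x\rangle=\|x\|^2$, and $UT_i^*=M_{z_i}^*U$ by (\ref{adjoint}). The space $UE_j$ consists of homogeneous polynomials of degree $j$. So $\Ker U^*$ is invariant and spanned by homogeneous polynomials, and $U$ identifies $T$ with the compression of $M_z$ to $(\Ker U^*)^\perp$. Since $U^*(xz^\alpha)=T^\alpha x$ for $x\in W(T)$, we have $\Ker U^*=M_T$.

By Lemma \ref{chain}, the $N$th partial sum of the series for $\Delta$ acts on $E_s$ as the scalar $-\sum_{l=0}^Nc_{l+1}a_{s-l}/a_s$. This scalar equals $r_s$ for $N\geq s$. Its modulus is at most $\sup_jr_j$ in the first case of (iii), and at most $\sum_j|c_j|$ in the second. Thus the series converges strongly, and $\Delta$ acts as $r_s$ on $E_s$. It follows that $AT_i\Delta=T_i$, and Lemma \ref{algebraic} applies.
\proofend

Now let $T$ satisfy the $K$-identity. We look for a $K$-grading on the smallest closed invariant subspace $[W(T)]$ containing $W(T)$. By Theorem \ref{model}, its projections have to be the positive operators
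\[
G_l=a_l\sigma^l(P)\qquad(l\geq0).
\]
For $s\geq0$, consider the formal power series
\[
g_s=\frac1k\sum_{l\geq s}a_lt^l,\qquad f_s=\frac1k\sum_{l>s}(r_s-r_l)a_lt^l=r_sg_s-\frac{g_{s+1}}{t}.
\]
We have $\sum_la_lt^l=k$, $\sum_lr_la_lt^l=kd$ and $(1/k)[T]=P$. Therefore $g_s[T]$ and $F_s=f_s[T]$ exist, and
\begin{equation}\label{gF}
g_s[T]=1-\sum_{l<s}G_l,\qquad F_s=r_s-\Delta+\sum_{l<s}(r_l-r_s)G_l .
\end{equation}
All our decomposition theorems will be deduced from the following criterion.

\begin{thm}\label{splitting}
Suppose that the numbers $r_j$ are pairwise distinct, that $T$ satisfies the $K$-identity and that
\begin{equation}\label{criterion}
\Ker F_s\subset\Ker\sigma^{s+1}(1)\qquad(s\geq0).
\end{equation}
Then $H_1=[W(T)]$ reduces $T$, the tuple $T_1=T|H_1$ is a graded quotient of a $K$-shift, and $P_{H_1}=\sum_lG_l$. The restriction $T_0$ of $T$ to $H_0=H_1^\perp$ is surjective as a row operator, and
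\[
H_0=\bigcap_{j\geq0}\sum_{|\alpha|=j}T^\alpha H .
\]
\end{thm}

\proof
Define
\[
E_0=\Ker A=W(T),\qquad E_{j+1}=\Ker(A-1/r_j),\qquad X_j=\Ker(\Delta-r_j),
\]
and let $P_j=P_{E_j}$. Since $A$ and $\Delta$ are selfadjoint, the spaces $E_j$ are pairwise orthogonal, and so are the spaces $X_j$. We claim that $X_s=E_s$ for all $s$.

Let $s\geq0$ and assume that $X_j=E_j$ for all $j<s$. By (\ref{ladder}), the projections $P_0,\ldots,P_s$ satisfy the hypotheses of Lemma \ref{chain}. Hence $G_j=P_j$ for $j\leq s$, and $E_s\subset X_s$.

Let $x\in X_s$. For $l<s$, the vector $x$ is orthogonal to $X_l=E_l$, so $G_lx=0$. Now (\ref{gF}) shows that $F_sx=0$. By (\ref{criterion}) we get $T^{*\alpha}x=0$ for $|\alpha|=s+1$, and hence $\sigma^j(1)x=0$ for all $j>s$. The series $g_{s+1}$ has no terms of degree $\leq s$. Using (\ref{gF}) again, we obtain
\[
0=g_{s+1}[T]x=x-\sum_{l\leq s}G_lx=x-P_sx .
\]
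Thus $x\in E_s$, and the claim follows by induction.

We now have $P_0T_i=0$ and $P_{j+1}T_i=T_iP_j$ for all $j$. So $\bigoplus_jE_j$ reduces $T$, and $(E_j)$ is a $K$-grading for the restriction. By Theorem \ref{model}, this restriction is a graded quotient and $\bigoplus_jE_j=[W(T)]$. Since $H_0$ is reducing and contained in $W(T)^\perp=\Ima T$, the row operator $T_0$ is surjective. Finally,
\[
H_0\subset\sum_{|\alpha|=j}T^\alpha H\subset H_0\oplus\bigoplus_{l\geq j}E_l\qquad(j\geq0),
\]
which proves the formula for $H_0$.
\proofend

\vspace{1cm}

\centerline{\textbf{\S3 \, Characterizations of graded quotients}}

\vspace{.5cm}

We shall verify (\ref{criterion}) in three situations, each time by showing that $F_s$ or $-F_s$ dominates a positive multiple of $\sigma^{s+1}(1)$. To identify the summand $T_0$ we use a form of Shanbhag's lemma \cite{S}. A proof is included for convenience.

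\begin{lem}\label{shanbhag}
Let $p(t)=\sum_{j\geq1}p_jt^j$ with $p_j\geq0$ and $p_1>0$. Let $(u_l)_{l\geq0}$ be a non-zero sequence of non-negative numbers with $u_l=\sum_{j\geq1}p_ju_{l+j}$ for all $l$. Then $u_l=u_0b^l$ for a number $b>0$ with $p(b)=1$.
\end{lem}

\proof
We have $p_1u_{l+1}\leq u_l$. If one term vanished, then all later terms would vanish, and by the recursion all earlier terms too. So all $u_l$ are positive, and $b=\sup_lu_{l+1}/u_l$ is finite. The numbers $w_l=bu_l-u_{l+1}\geq0$ satisfy the same recursion, whence $w_{l+j}\leq p_1^{-j}w_l$. Choose indices $l_\nu$, not necessarily distinct, with $w_{l_\nu}/u_{l_\nu}\to0$. Then $w_{l_\nu+j}/u_{l_\nu}\to0$ for each $j$, and induction on $j$ gives $u_{l_\nu+j}/u_{l_\nu}\to b^j$. Fatou's lemma yields $p(b)\leq1$. Therefore
\[
u_l=\sum_{j\geq1}p_ju_{l+j}\leq\sum_{j\geq1}p_jb^ju_l\leq u_l .
\]
Equality must hold term by term. Hence $p(b)=1$ and $u_{l+1}=bu_l$.
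\proofend

When the quotients $r_j$ increase, no hypothesis on $T$ is needed. This case includes the coefficients $a_j=(j+1)^{-\nu}$ with $\nu>0$, and thus the Dirichlet space.

\begin{thm}\label{increasing}
Let $(r_j)$ be strictly increasing. A commuting tuple $T$ satisfies the $K$-identity if and only if $T=T_0\oplus T_1$, where $T_1$ is a graded quotient of a $K$-shift and $T_0$ is a spherical coisometry which is absent if $\sum_ja_j<\infty$.
\end{thm}

\proof
Kaluza's lemma \cite{K} states that $c_j\leq0$ for all $j\geq1$ whenever $(r_j)$ is non-decreasing. So $1/k=1-p$, where $p$ is as in Lemma \ref{shanbhag} and $p_1=a_1$. Since $k=\sum_{N\geq0}p^N$, for every $t>0$ we have
\begin{equation}\label{finite}
k(t)<\infty\quad\Longleftrightarrow\quad p(t)<1 .
\end{equation}
In particular, $k(1)=\infty$ implies $p(1)=1$, that is, $\sum_jc_j=0$. Together with Theorem \ref{model}(iii), this shows that all the direct sums described satisfy the $K$-identity.

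Conversely, let $T$ satisfy the $K$-identity. For $q\geq1$, the coefficient of $t^j$ in $g_q=1-(1-p)\sum_{l<q}a_lt^l$ is zero if $j<q$, and is $\sum_{l<q}a_lp_{j-l}\geq0$ if $j\geq q$. Hence
\[
-f_s=\sum_{q>s}(r_q-r_{q-1})g_q
\]
has non-negative coefficients. Keeping only the term of degree $s+1$, we find that
\[
-F_s\geq(r_{s+1}-r_s)a_{s+1}\,\sigma^{s+1}(1).
\]
Thus Theorem \ref{splitting} applies.

Suppose that $0\neq x\in H_0$, and put $u_l=\langle\sigma^l(1)x,x\rangle$. The operators $\sigma^l(P)=\sigma^l(1)-\sum_jp_j\sigma^{l+j}(1)$ vanish on $H_0$. By Lemma \ref{shanbhag}, $u_l=u_0b^l$ with $p(b)=1$. By (\ref{finite}), $k(t)$ is finite exactly for $t<b$. As $k$ has radius of convergence $1$, it follows that $b=1$ and $k(1)=\infty$. The equality $u_1=u_0$ for all $x\in H_0$ says that $T_0$ is a spherical coisometry.
\proofend

For decreasing quotients we use the norm $\|h\|_1=\sum_j|h_j|$ and the condition
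\begin{equation}\label{wiener}
\sup_{0\leq\tau<1}\big\|k(\tau t)/k(t)\big\|_1<\infty .
\end{equation}
This condition, and the Abel summation leading to (\ref{resolution}) below, are borrowed from the model theory of Olofsson \cite{O}; see also \cite{Sch}.

\begin{thm}\label{decreasing}
Let $(r_j)$ be strictly decreasing and suppose that (\ref{wiener}) holds. A commuting tuple $T$ is a row contraction satisfying the $K$-identity if and only if it is the direct sum of a spherical coisometry and a graded quotient of a $K$-shift.
\end{thm}

\proof
Since $r_j>1$, the sequence $(a_j)$ increases and $k(t)\to\infty$ as $t\uparrow1$. The case $\tau=0$ of (\ref{wiener}) gives $\sum_j|c_j|<\infty$, and hence $\sum_jc_j=0$. By Theorem \ref{model}, the direct sums described satisfy the $K$-identity. They are row contractions because $1/r_j<1$.

Let $T$ be a row contraction satisfying the $K$-identity. The operators $\sigma^j(1)$ decrease strongly to an operator $R\geq0$ with $\sigma(R)=R$. Write $k(\tau t)/k(t)=\sum_jb_j(\tau)t^j$. For $0\leq\tau<1$, we have $\sum_jb_j(\tau)=k(\tau)\sum_jc_j=0$. Rearranging absolutely convergent series gives
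\[
\sum_l\tau^lG_l=\sum_jb_j(\tau)\sigma^j(1)=\sum_jb_j(\tau)\big(\sigma^j(1)-R\big).
\]
Here $b_0(\tau)=1$, and $b_j(\tau)\to0$ as $\tau\uparrow1$ for each $j\geq1$. By (\ref{wiener}), and since $\sigma^j(1)-R\to0$ weakly, the right-hand side tends weakly to $1-R$. Thus $\sum_lG_l+R=1$ by monotone convergence. Applying $\sigma^j$, we obtain
\begin{equation}\label{resolution}
\sigma^j(1)=\sum_{l\geq j}\frac{a_{l-j}}{a_l}G_l+R\qquad(j\geq0).
\end{equation}
Insert this into the definition of $\Delta$. The resulting double series of quadratic forms converges absolutely, because the terms in (\ref{resolution}) are positive and $\sum_j|c_j|<\infty$. So (\ref{convolution}) gives $\Delta=\sum_lr_lG_l+R$. By (\ref{gF}) and (\ref{resolution}),
\[
F_s=\sum_{l>s}(r_s-r_l)G_l+(r_s-1)R\ \geq\ (r_s-r_{s+1})\,\sigma^{s+1}(1).
\]
Theorem \ref{splitting} applies and shows that $P_{H_0}=1-\sum_lG_l=R$. The relation $\sigma(R)=R$ now means that $T_0$ is a spherical coisometry.
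\proofend

We specialize to $k(t)=(1-t)^{-m}$, for which
\[
r_j=1+\frac{m-1}{j+1},\qquad c_j=(-1)^j\binom mj=O(j^{-m-1}).
\]
Differentiating $(1-t)^m$ and letting $t\uparrow1$, one sees that
\begin{equation}\label{moments}
\sum_{j\geq0}c_jq(j)=0\quad\text{for every polynomial $q$ of degree less than $m$.}
\end{equation}
For $0<\mu\leq1$, the binomial series shows that $(1-t)^\mu=1-p(t)$, where $p$ is as in Lemma \ref{shanbhag} and $p(1)=1$.

\begin{lem}\label{growth}
Let $m>1$. Then $k(t)=(1-t)^{-m}$ satisfies (\ref{wiener}). If $T$ satisfies (\ref{Im}) and $\sigma^j(1)/j\to0$ weakly, then $T$ is a row contraction.
\end{lem}

\proof
Put $\varphi_\tau=(1-t)/(1-\tau t)$ for $0\leq\tau<1$. For $0<\mu\leq1$ and $p$ as above,
\[
\varphi_\tau^\mu=1-\frac{p(t)-p(\tau t)}{1-p(\tau t)} .
\]
The fraction has non-negative coefficients with sum $1$, so $\|\varphi_\tau^\mu\|_1\leq2$. By submultiplicativity, $\|\varphi_\tau^\mu\|_1\leq2^{\lceil\mu\rceil}$ for all $\mu>0$. The case $\mu=m$ is (\ref{wiener}).

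Next, write $(1-t)^m(1-\tau t)^{1-m}=\sum_jh_j(\tau)t^j$. The derivative of this function with respect to $t$ is $-m\varphi_\tau^{m-1}+(m-1)\tau\varphi_\tau^m$. Hence $\sup_\tau\sum_jj|h_j(\tau)|<\infty$. Fix $x\in H$ and put $u_j=\langle\sigma^j(1)x,x\rangle$. The Taylor coefficients $\beta_l$ of $(1-t)^{1-m}$ are positive, and so
\[
\sum_jh_j(\tau)u_j=\sum_l\beta_l\tau^l\sum_jc_ju_{l+j}=\sum_l\beta_l\tau^l\langle\sigma^l(P)x,x\rangle\geq0 .
\]
The rearrangement is allowed because $u_j=O(j)$ and $\sum_jj|c_j|<\infty$. As $\tau\uparrow1$, the numbers $h_j(\tau)$ tend to the coefficients of $1-t$. Since $u_j/j\to0$, the uniform bound above shows that the left-hand side tends to $u_0-u_1$. Hence $A\leq1$.
\proofend

There are also solutions for which $\sigma^j(1)$ grows linearly. We call $T$ a {\it backward Dirichlet tuple} if
\begin{equation}\label{dirichlet}
T_i^*=V_i(1+Q)^{1/2}\quad\text{and}\quad QV_i=V_iQ(1+Q)^{-1}\qquad(i=1,\ldots,n),
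\end{equation}
where $Q\in L(H)$ is positive and $V$ is a commuting tuple with $\sum_iV_i^*V_i=1$. The case $Q=0$ gives the spherical coisometries. If $n=1$, $V$ is the unilateral shift and $Q={\rm diag}(1,\frac12,\frac13,\ldots)$, then $T^*$ is the Dirichlet shift. For $n=1$, the operators $T^*$ of the form (\ref{dirichlet}) are $2$-isometries satisfying the kernel condition of Anand, Chavan, Jab{\l}o\'nski and Stochel \cite{ACJS}, who gave a weighted shift model for that class.

\begin{lem}\label{linear}
Let $m>1$. A commuting tuple $T$ is a backward Dirichlet tuple if and only if it satisfies (\ref{Im}) and there is an operator $Q\geq0$ with $\sigma^j(1)=1+jQ$ for all $j$.
\end{lem}

\proof
If $\sigma^j(1)=1+jQ$ for all $j$, then $\Delta$ exists and equals $1-Q$ by (\ref{moments}). With $V_i=T_i^*(1+Q)^{-1/2}$, condition (\ref{alg}) then reads $(1-Q)V_i(1+Q)=V_i$. This is equivalent to the second relation in (\ref{dirichlet}).

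For a backward Dirichlet tuple, (\ref{dirichlet}) gives $\sigma(1)=1+Q$ and $\sigma(Q)=Q$. Thus $\sigma^j(1)=1+jQ$, and (\ref{Im}) follows from the first paragraph.

Conversely, let $T$ satisfy (\ref{Im}) and $\sigma^j(1)=1+jQ$. The operators $V_i$ defined above satisfy (\ref{dirichlet}) and $\sum_iV_i^*V_i=1$. By polynomial approximation, $h(Q)V_i=V_ih(Q(1+Q)^{-1})$ for every continuous function $h$ on $[0,\infty)$. It follows that $T_i^*T_j^*=V_iV_j(1+2Q)^{1/2}$. Hence $V$ is commuting.
\proofend

\begin{lem}\label{small}
Let $1<m\leq2$ and let $T$ satisfy (\ref{Im}). Then (\ref{criterion}) holds, and the summand $T_0$ in Theorem \ref{splitting} is a backward Dirichlet tuple.
\end{lem}

\proof
Write $(1-t)^{m-1}=1-p(t)$, so that $p_j\geq0$, $p_1=m-1$ and $p(1)=1$. Let $q\geq1$ and $y=\sum_{l\geq q}a_lt^l$. The recursion $(l+1)a_{l+1}=(m+l)a_l$ gives $(1-t)y'-my=qa_qt^{q-1}$. Since $g_q=(1-t)^my$, we get $g_q'=qa_qt^{q-1}(1-t)^{m-1}$, and therefore
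\[
g_q=a_qt^q\Big(1-\sum_{j\geq1}\frac{q}{q+j}\,p_jt^j\Big).
\]
This formula also holds for $g_0=1$. Consequently
\[
f_s=r_sg_s-\frac{g_{s+1}}t=a_{s+1}\sum_{j\geq1}\frac{j\,p_j}{(s+j)(s+j+1)}\,t^{s+j}.
\]
All coefficients are non-negative, and that of $t^{s+1}$ is positive. So $F_s$ dominates a positive multiple of $\sigma^{s+1}(1)$, which proves (\ref{criterion}).

Let $0\neq x\in H_0$ and $u_l=\langle\sigma^l(1)x,x\rangle$. Since $T_0$ is surjective, $T_0T_0^*\geq\epsilon$ for some $\epsilon>0$, and so $u_l\geq\epsilon^lu_0>0$. Since $\sigma^l(P)$ vanishes on $H_0$,
\begin{equation}\label{harmonic}
mu_{l+1}=u_l+\sum_{j\geq2}c_ju_{l+j}\qquad(l\geq0).
\end{equation}
Here $c_j\geq0$ for $j\geq2$, because $1<m\leq2$. In particular $\theta=\inf_lu_{l+1}/u_l\geq1/m$. Divide (\ref{harmonic}) by $u_{l+1}$, use $u_{l+j}\geq\theta^{j-1}u_{l+1}$, and take the supremum over $l$. The result is
\[
m\geq\frac1\theta+\sum_{j\geq2}c_j\theta^{j-1}.
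\]
For $\theta<1$, this would say that $(1-\theta)^m\leq0$. Hence $\theta\geq1$, and the differences $v_l=u_{l+1}-u_l$ are non-negative.

We have $m=1+\sum_{j\geq2}c_j$, and $\sum_{j>q}c_j=-\sum_{j\leq q}c_j=p_q$ for $q\geq1$. So (\ref{harmonic}) can be rewritten as
\[
v_l=\sum_{j\geq2}c_j(u_{l+j}-u_{l+1})=\sum_{j\geq2}c_j\sum_{q=1}^{j-1}v_{l+q}=\sum_{q\geq1}p_qv_{l+q}.
\]
The only positive solution of $p(b)=1$ is $b=1$. By Lemma \ref{shanbhag}, the sequence $(v_l)$ is constant. As $x$ was arbitrary, $\sigma_{T_0}^j(1)=1+jQ$ with $Q=T_0T_0^*-1\geq0$. Lemma \ref{linear} completes the proof.
\proofend

We can now prove the main result.

\begin{thm}\label{main}
Let $T\in L(H)^n$ be a commuting tuple and let $m>0$ be real.
\begin{enumerate}[{(a)}]
\item For $m>1$, the following are equivalent:
\begin{enumerate}[{(i)}]
\item $T$ is a row contraction and satisfies (\ref{Im});
\item $\sigma_T^j(1_H)/j\to0$ in the weak operator topology, and $T$ satisfies (\ref{Im});
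\item $T$ is the direct sum of a spherical coisometry and a graded quotient of an $m$-shift.
\end{enumerate}
\item For $1<m\leq2$, the tuple $T$ satisfies (\ref{Im}) if and only if it is the direct sum of a backward Dirichlet tuple and a graded quotient of an $m$-shift.
\item For $0<m<1$, the tuple $T$ satisfies (\ref{Im}) if and only if it is the direct sum of a spherical coisometry and a graded quotient of an $m$-shift.
\end{enumerate}
In each case the decomposition is unique. The first summand acts on the space $\bigcap_j\sum_{|\alpha|=j}T^\alpha H$, and the second acts on $[W(T)]$.
\end{thm}

\proof
For $m>1$, the sequence $(r_j)$ is strictly decreasing, so (a) follows from Lemma \ref{growth} and Theorem \ref{decreasing}. In (b), the existence of the decomposition follows from Lemma \ref{small} and Theorem \ref{splitting}. The converse follows from Lemma \ref{linear} and (a). For $0<m<1$, the sequence $(r_j)$ is strictly increasing and $\sum_ja_j=\infty$, so (c) is a case of Theorem \ref{increasing}.

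In any decomposition of the stated kind, the first summand is surjective. So $W(T)$ is the wandering subspace of the second, which acts on $[W(T)]$ by Theorem \ref{model}(i). The formula for the complement was obtained in Theorem \ref{splitting}.
\proofend

By Theorem \ref{model}(ii), the second summand is classified by the subspace $M_T$, up to unitary operators between the coefficient spaces. In particular, the graded quotients with $\dim W(T)=1$ correspond bijectively to the proper homogeneous ideals of $\mathbb C[z_1,\ldots,z_n]$. The next result tells when the second summand is a full shift.

\begin{cor}\label{full}
Let $T=T_0\oplus T_1$ be a decomposition as in Theorem \ref{increasing}, \ref{decreasing} or \ref{main}. Then $T_1$ is unitarily equivalent to a $K$-shift if and only if no non-zero homogeneous polynomial vanishes on the set
\[
\Lambda=\{\lambda\in\mathbb C^n;\ W(T)\cap(T-\lambda)H^n=\{0\}\}.
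\]
This is the case, in particular, if $T$ is regular at $0$.
\end{cor}

\proof
If $T_1$ is a $K$-shift, then $W(T)$ consists of the constant functions, and evaluation at $\lambda$ shows that $\Lambda$ contains every $\lambda\in\mathbb B$. For the converse, let $h=\sum_{|\alpha|=j}x_\alpha z^\alpha\in M_T$. Then
\[
h(\lambda)=\sum_{|\alpha|=j}(\lambda^\alpha-T^\alpha)x_\alpha\in W(T)\cap(T-\lambda)H^n .
\]
So the homogeneous polynomials $\langle h(\cdot),y\rangle$, $y\in W(T)$, vanish on $\Lambda$. Hence $h=0$, and $M_T=\{0\}$. If $T$ is regular at $0$, then $\Lambda$ is a neighbourhood of $0$.
\proofend

For integers $m\geq2$, Theorem \ref{main}(a) and Corollary \ref{full} contain Theorem 10 of \cite{EL}. In one variable we obtain a Bergman space counterpart of the theorem of Halmos and Wallen \cite{HW} on power partial isometries. Their theorem imposes a condition on each power of $T$, while here one equation is enough.

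\begin{cor}\label{one}
Let $m>1$. A contraction $T\in L(H)$ satisfies (\ref{Im}) if and only if it is unitarily equivalent to a direct sum of a coisometry, copies of $M_z$ on $H_m(\mathbb D)$, and copies of the compressions of $M_z$ to ${\rm span}\{1,z,\ldots,z^{j-1}\}\subset H_m(\mathbb D)$, $j\geq1$.
\end{cor}

\proof
These direct sums are of the form described in Theorem \ref{main}(a). Conversely, for $n=1$ we have $M_T=\bigoplus_jz^j\mathcal M_j$ with closed subspaces $\{0\}=\mathcal M_0\subset\mathcal M_1\subset\cdots$ of $W(T)$. Put $\mathcal D_j=\mathcal M_j\ominus\mathcal M_{j-1}$ and write $W(T)=\mathcal D_\infty\oplus\bigoplus_{j\geq1}\mathcal D_j$. Then $M_T=\bigoplus_{j\geq1}z^jH_m(\mathbb D,\mathcal D_j)$, and the assertion follows from Theorem \ref{model}(ii).
\proofend

We close by showing that the hypotheses in Theorem \ref{main} are sharp. It is enough to give examples for $n=1$, since zero operators can be appended. By Lemma \ref{linear}, the adjoint of the Dirichlet shift satisfies (\ref{Im}) for every $m>1$. So the growth condition in (a)(ii) cannot be weakened to $\|\sigma^j(1)\|=O(j)$.

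For the two remaining examples, note that in a direct sum of a surjective tuple and a graded quotient all the operators $G_j$ are projections, by Theorem \ref{model}(i). In both examples, each power of $S=T^*$ maps the given orthonormal basis to pairwise orthogonal vectors. Hence the operators $\sigma^j(1)=S^{*j}S^j$ are diagonal.

\medskip

{\it Repeated quotients.} Let $k$ be as in \S2 and suppose that $r_s=r_l$ for some $s<l$. On a space with orthonormal basis $\xi_0,\ldots,\xi_s,\eta_0,\ldots,\eta_l,\zeta$, define $S\xi_0=S\eta_0=0$ and
\[
S\xi_j=r_{j-1}^{-1/2}\xi_{j-1},\qquad S\eta_j=r_{j-1}^{-1/2}\eta_{j-1}\quad(j\geq1),\qquad S\zeta=(2r_s)^{-1/2}(\xi_s+\eta_l).
\]
The series for $\Delta$ is finite, and (\ref{convolution}) gives $\Delta\xi_j=r_j\xi_j$ and $\Delta\eta_j=r_j\eta_j$. Also $A\zeta=\zeta/r_s$. It follows that $\Delta SA=S$ on each basis vector, so $T$ satisfies the $K$-identity. It is a contraction if all $r_j\geq1$. On the other hand,
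\[
PS^{s+1}\zeta=(2a_{s+1})^{-1/2}\xi_0,\qquad T^{s+1}\xi_0=(2a_{s+1})^{-1/2}\zeta .
\]
Thus $G_{s+1}\zeta=\zeta/2$, and $G_{s+1}$ is not a projection. So the monotonicity in Theorems \ref{increasing} and \ref{decreasing} has to be strict, and Theorem \ref{main} does not extend to $m=1$.

\medskip

{\it The case $m>2$.} Let $q(t)=1+(m-1)t^2$. On a space with orthonormal basis $\xi,\zeta,\eta_0,\eta_1,\ldots$, define
\[
S\xi=0,\qquad S\zeta=(2m)^{-1/2}(\xi+\eta_0),\qquad S\eta_l=\Big(\frac{q(l+1)}{q(l)}\Big)^{1/2}\eta_{l+1}.
\]
Since $q(l+j)\leq2q(l)q(j)$, we have $\|\sigma^j(1)\|=O(j^2)$. Hence the series for $\Delta$ converges in norm. Clearly $\Delta\xi=m\xi$, and (\ref{moments}) gives
\[
\Delta\eta_l=-\sum_{j\geq1}c_j\frac{q(l-1+j)}{q(l)}\,\eta_l=\frac{q(l-1)}{q(l)}\,\eta_l\qquad(l\geq0).
\]
In particular $\Delta\eta_0=m\eta_0$. Since $A\zeta=\zeta/m$ and $A\eta_l=(q(l+1)/q(l))\eta_l$, we obtain $\Delta SA=S$. Thus $T$ satisfies (\ref{Im}). But $W(T)=\mathbb C\xi$ and $G_1\zeta=\zeta/2$, and the space $[W(T)]={\rm span}\{\xi,\zeta\}$ does not reduce $T$. So Theorem \ref{main}(b) fails for every $m>2$, even if arbitrary surjective tuples are admitted as the first summand.

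\end{document}
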